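# Duality for d-spectral spaces from one finite lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zhang proved that d-spectral bitopological spaces are dually equivalent to d-lattices satisfying the finitary cut rules. We give a short, self-contained proof. The con–tot axiom and the cut rules supply instances of a single condition, so one lemma produces all the required points of the spectrum. That lemma is proved by choosing two minimal elements in finite lattices and applying compactness of $\{0,1\}^S$. The proof uses no d-frames, no d-Boolean algebras, no earlier duality theorem and no Zorn's lemma.

## 1. The theorem

Lattices are bounded and distributive, and homomorphisms and sublattices respect $0$ and $1$. We write $2=\{0,1\}$.

### d-lattices

A *d-lattice* $L=(A,B,\mathsf{con},\mathsf{tot})$ consists of two lattices and two subsets of $A\times B$ such that:

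- **(D1)** $\mathsf{con}$ is a down-set and $\mathsf{tot}$ is an up-set.
- **(D2)** Each of $\mathsf{con}$ and $\mathsf{tot}$ contains $(0,1)$ and $(1,0)$. If it contains $(a,b)$ and $(a',b')$, it also contains $(a\vee a',b\wedge b')$ and $(a\wedge a',b\vee b')$.
- **(D3)** (con–tot) If $\alpha\in\mathsf{con}$ and $\beta\in\mathsf{tot}$ agree in one coordinate, then $\alpha\le\beta$.

By (D1) and (D2), fixing one coordinate of $\mathsf{con}$ gives an ideal, and fixing one coordinate of $\mathsf{tot}$ gives a filter. A *homomorphism* of d-lattices is a pair of lattice homomorphisms preserving $\mathsf{con}$ and $\mathsf{tot}$. The *finitary cut rules* are

$$(x\wedge a,y)\in\mathsf{con},\quad (x,y\wedge b)\in\mathsf{con},\quad (a,b)\in\mathsf{tot}\ \Longrightarrow\ (x,y)\in\mathsf{con},\tag{C}$$

$$(x\vee a,y)\in\mathsf{tot},\quad (x,y\vee b)\in\mathsf{tot},\quad (a,b)\in\mathsf{con}\ \Longrightarrow\ (x,y)\in\mathsf{tot}.\tag{T}$$

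They define a full subcategory $\mathbf{dLat}_{\rm cut}$ of the category $\mathbf{dLat}$ of d-lattices.

Two sublattices of a power set $\mathcal P(X)$ form a *d-lattice of sets*, in which $\mathsf{con}$ means $U\cap V=\emptyset$ and $\mathsf{tot}$ means $U\cup V=X$. It satisfies (C), because $a\cup b=X$ gives $x\cap y=(x\cap a\cap y)\cup(x\cap y\cap b)$. Taking complements gives (T).

A *point* of $L$ is a pair of lattice homomorphisms $f\colon A\to2$ and $g\colon B\to2$ such that

$$f(a)\wedge g(b)=0\ \text{ for }(a,b)\in\mathsf{con},\qquad f(a)\vee g(b)=1\ \text{ for }(a,b)\in\mathsf{tot}.\tag{P}$$

The *spectrum* $\operatorname{Spec}L$ is the set of points. It carries the topologies $\tau_+$ and $\tau_-$ generated, respectively, by the sets

$$\phi_+(a)=\{(f,g):f(a)=1\},\qquad \phi_-(b)=\{(f,g):g(b)=1\}.$$

These are the definitions of [YZ], written in coordinates. There the underlying lattice is $A\times B$, and the map $f\times g$ is called a prime d-filter.

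### d-spectral spaces

Call a bitopological space $(X,\tau_+,\tau_-)$ *coherent* if $\tau_+\vee\tau_-$ is compact and, for each sign, the compact open sets of $\tau_\pm$ form a base $K_\pm X$ that is a sublattice of $\mathcal P(X)$. Let $KX$ be the d-lattice of sets $(K_+X,K_-X)$.

A pair $(C_+,C_-)$, where $C_\pm$ is a nonempty irreducible $\tau_\pm$-closed set, is *admissible* if for all $U\in\tau_+$ and $V\in\tau_-$:

- **(A1)** if $U\cap V=\emptyset$, then $U$ misses $C_+$ or $V$ misses $C_-$;
- **(A2)** if $U\cup V=X$, then $U$ meets $C_+$ or $V$ meets $C_-$.

The space is *d-sober* if each admissible pair is the pair of closures of exactly one element of $X$. It is *d-spectral* if it is coherent and d-sober. These spaces form the category $\mathbf{dSpectral}$. Its morphisms, the *d-spectral maps*, are the maps that pull compact open sets back to compact open sets, for each sign.

There are two evaluation maps. The first is $\upsilon_L=(\phi_+,\phi_-)$. The second, for coherent $X$, is $\sigma_X\colon X\to\operatorname{Spec}KX$. It sends $z$ to the point $(f,g)$ with $f(U)=1\iff z\in U$ and $g(V)=1\iff z\in V$.

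**Theorem** (Yang–Zhang).

1. For every d-lattice $L$, the space $\operatorname{Spec}L$ is d-spectral.
2. For every d-spectral space $X$, the map $\sigma_X$ is an isomorphism.
3. For every d-lattice $L$, the homomorphism $\upsilon_L\colon L\to K\operatorname{Spec}L$ is bijective on both lattices. It is an isomorphism if and only if $L$ satisfies (C) and (T).
4. The functor $K\colon\mathbf{dSpectral}\to\mathbf{dLat}^{\rm op}$ is left adjoint to $\operatorname{Spec}$, and the adjunction restricts to an equivalence
$$\mathbf{dSpectral}\simeq\mathbf{dLat}_{\rm cut}^{\rm op}.$$

## 2. Previous work and what is new

The notion of d-sobriety and the cut rules come from Jung and Moshier [JM]. Klinke proved that a finite d-lattice is spatial exactly when it satisfies the cut rules ([K, Theorem 3.2.6], as quoted in [YZ]). The general duality is [YZ, Theorem 6.9], whose authors report that Yifan Meng obtained it independently. Theirs is the only written proof I know.

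The contribution here is a simpler proof. The two arguments compare as follows.

| Step | In [YZ] | Here |
|---|---|---|
| $\upsilon_L$ reflects order, $\mathsf{con}$ and $\mathsf{tot}$ | Two separate constructions: one uses the prime filter theorem twice (5.5), the other uses Zorn's lemma on pairs of filters (6.6) | One finite argument and compactness (Lemma 1) |
| The spectrum is compact | The d-Boolean duality of [YZ0], construction of a d-Boolean reflection, and identification of its spectrum with the patch space (5.6–5.10) | It is closed in a Cantor cube (Lemma 3) |
| The spectrum is d-sober, and $\sigma_X$ is invertible | The Jung–Moshier adjunction, the d-frame of ideals, and a result of [YZ0] (5.3, 6.2) | Admissible pairs are points of $KX$ (Lemma 4) |

The new ingredient is condition $(*)$ in Lemma 1. It covers both (D3) and (C), and it passes to finite sublattices. Choosing the two coordinates of a point in turn follows [YZ, Proposition 5.5], and applying cut to an extremal object follows [YZ, Lemma 6.6]. Viewing a spectrum inside a Cantor cube is a standard device of Priestley duality [P]. Lemma 4 adapts the usual description of irreducible closed sets by prime filters.

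The proof uses only two outside facts: finitely generated distributive lattices are finite, and $2^S$ is compact for every set $S$. As a by-product, it determines exactly how much choice the theorem needs (Corollary 5).

## 3. The separation lemma

**Lemma 1.** Let $L$ be a d-lattice, $I$ an ideal of $A$, and $y\in B$. Suppose that for all $p,a\in A$ and $b\in B$,

$$p\wedge a\in I,\quad (p,y\wedge b)\in\mathsf{con},\quad (a,b)\in\mathsf{tot}\ \Longrightarrow\ p\in I.\tag{$*$}$$

Then for every $x\in A\setminus I$ there is a point $(f,g)$ with $f(x)=g(y)=1$ and $f|_I=0$.

*Proof.* For an element $p$ of a lattice, let $\chi_p$ be the indicator function of $\{u:u\ge p\}$. If $p$ is minimal outside some ideal, then $\chi_p$ is a homomorphism. Indeed, $\chi_p$ preserves finite meets, and $p\ne0$. If $p\le u\vee v$, then $p=(p\wedge u)\vee(p\wedge v)$, so one of these two terms lies outside the ideal and therefore equals $p$.

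*Finite case.* Choose $p\le x$ minimal outside $I$, and put $f=\chi_p$. Let $a$ be the largest element with $f(a)=0$, and let $b$ be the least element with $(a,b)\in\mathsf{tot}$. Since $p\wedge a<p$, we have $p\wedge a\in I$. So $(*)$ gives $(p,y\wedge b)\notin\mathsf{con}$. Choose $q\le y\wedge b$ minimal outside the ideal $\{v:(p,v)\in\mathsf{con}\}$, and put $g=\chi_q$.

Clearly $f(x)=g(y)=1$ and $f|_I=0$. It remains to check (P).

- If $f(u)=g(v)=1$, then $(u,v)\ge(p,q)$, so $(u,v)\notin\mathsf{con}$.
- If $(u,v)\in\mathsf{tot}$ and $f(u)=0$, then $u\le a$, so $(a,v)\in\mathsf{tot}$. Hence $v\ge b\ge q$ and $g(v)=1$.

*General case.* The requirements on $(f,g)\in2^A\times2^B$ are the homomorphism equations, the instances of (P), and the equations $f(x)=1$, $g(y)=1$ and $f(i)=0$ for $i\in I$. Each involves at most three coordinates, so it defines a closed set.

Any finitely many requirements mention only elements of some finite sublattices $A_0\ni x$ and $B_0\ni y$. The restrictions of $\mathsf{con}$, $\mathsf{tot}$ and $I$ to these sublattices still satisfy the hypotheses, which are universal statements. By the finite case those requirements have a common solution, which we extend by $0$ outside $A_0$ and $B_0$. By compactness of $2^A\times2^B$, all the requirements have a common solution. ∎

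**Corollary 2.** The maps $\phi_+$ and $\phi_-$ are injective. If (C) holds, then $\phi_+(x)\cap\phi_-(y)=\emptyset$ implies $(x,y)\in\mathsf{con}$. If (T) holds, then $\phi_+(x)\cup\phi_-(y)=\operatorname{Spec}L$ implies $(x,y)\in\mathsf{tot}$.

*Proof.* Suppose $x\not\le x'$ in $A$. Take $I=\{p:p\le x'\}$ and $y=1$. By (D3), the premises of $(*)$ give $p\le a$, so $p=p\wedge a\in I$. Thus $(*)$ holds, and Lemma 1 gives a point in $\phi_+(x)\setminus\phi_+(x')$. Exchanging $A$ and $B$ handles $\phi_-$.

Suppose (C) holds and $(x,y)\notin\mathsf{con}$. For $I=\{p:(p,y)\in\mathsf{con}\}$, condition $(*)$ is exactly (C). So Lemma 1 gives a point in $\phi_+(x)\cap\phi_-(y)$.

Suppose (T) holds and $(x,y)\notin\mathsf{tot}$. The order dual $L^\partial=(A^{\rm op},B^{\rm op},\mathsf{tot},\mathsf{con})$ is a d-lattice satisfying (C). Its points are the pairs $(1-f,1-g)$ with $(f,g)\in\operatorname{Spec}L$. The previous case, applied to $L^\partial$, gives a point of $L$ with $f(x)=g(y)=0$. ∎

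## 4. Proof of the theorem

**Lemma 3.** The space $\operatorname{Spec}L$ is coherent. Its compact open sets are exactly the sets $\phi_+(a)$ for $\tau_+$ and the sets $\phi_-(b)$ for $\tau_-$.

*Proof.* Let $\pi$ be the topology that $\operatorname{Spec}L$ inherits from $2^A\times2^B$. The equations defining points are closed conditions, so $\pi$ is compact. The sets $\phi_+(a)$ and $\phi_-(b)$ are $\pi$-clopen. Hence $\tau_+\vee\tau_-\subseteq\pi$, and these sets, including the whole space, are compact in $\tau_+\vee\tau_-$ and so in each of $\tau_\pm$.

The sets $\phi_+(a)$ form a sublattice of the power set, hence a base of $\tau_+$. A compact open set is a finite union of them, and so is one of them. The same holds for $\tau_-$. ∎

**Lemma 4.** A coherent space $X$ is d-sober if and only if $\sigma_X$ is bijective.

*Proof.* Fix one of the two topologies, and let $D$ be its lattice of compact open sets. For a closed set $C$, define $f_C\colon D\to2$ by $f_C(U)=1\iff U$ meets $C$. The map $f_C$ preserves finite joins. Since $D$ is a base, $f_C$ determines $C$, and $f_C$ preserves finite meets exactly when $C$ is nonempty and irreducible.

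Every homomorphism $f\colon D\to2$ equals $f_C$ for $C=X\setminus\bigcup f^{-1}(0)$. Indeed, by compactness, $U\in D$ misses this set if and only if finitely many members of $f^{-1}(0)$ cover $U$, that is, if and only if $f(U)=0$. So $C\mapsto f_C$ is a bijection from nonempty irreducible closed sets to homomorphisms $D\to 2$.

Now $(f_{C_+},f_{C_-})$ satisfies (P) exactly when (A1) and (A2) hold for compact open $U$ and $V$. In that case they hold for all open $U$ and $V$:

- A counterexample to (A1) shrinks to a compact open one, because $K_+X$ and $K_-X$ are bases.
- A counterexample to (A2) does too. The basic subsets of $U$ and of $V$ cover $X$, and finitely many suffice because $\tau_+\vee\tau_-$ is compact.

Thus admissible pairs correspond bijectively to points of $KX$. The pair of closures of $z\in X$ corresponds to $\sigma_X(z)$, and the lemma follows. ∎

*Proof of the Theorem.* By (P) and Lemma 3, $\upsilon_L\colon L\to K\operatorname{Spec}L$ is a homomorphism that is onto in both coordinates. On morphisms, let $K$ act by inverse image and $\operatorname{Spec}$ by precomposition. The definitions give

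$$\operatorname{Spec}(\upsilon_L)\circ\sigma_{\operatorname{Spec}L}=\mathrm{id},\qquad \sigma_X^{-1}(\phi_\pm(U))=U\quad(U\in K_\pm X).\tag{$\triangle$}$$

(1) Since $\upsilon_L$ is onto, $\operatorname{Spec}(\upsilon_L)$ is injective. By the first identity it is then bijective, with inverse $\sigma_{\operatorname{Spec}L}$. Apply Lemmas 3 and 4.

(2) By Lemma 4, $\sigma_X$ is bijective. By Lemma 3 and the second identity, it matches the compact open sets of the two spaces.

(3) By Corollary 2, $\upsilon_L$ is injective, and under (C) and (T) it reflects $\mathsf{con}$ and $\mathsf{tot}$. Conversely, if $\upsilon_L$ is an isomorphism, then $L$ is isomorphic to a d-lattice of sets and so satisfies (C) and (T).

(4) For a d-lattice homomorphism $h$ we have $(\operatorname{Spec}h)^{-1}(\phi_\pm(u))=\phi_\pm(h(u))$. So $\operatorname{Spec}h$ is d-spectral and $\upsilon$ is natural. For a d-spectral map $k$ we have $k(z)\in U\iff z\in k^{-1}(U)$, so $\sigma$ is natural. The identities $(\triangle)$ are the triangle identities of the adjunction. Every $KX$ lies in $\mathbf{dLat}_{\rm cut}$, so (2) and (3) give the equivalence. ∎

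## 5. Consequences

The proof of the duality is complete. We now record its set-theoretic strength and recover the other principal results of [YZ].

**Corollary 5.** Over ZF, the Theorem is equivalent to the Boolean prime ideal theorem.

*Proof.* Sections 3 and 4 use choice only through compactness of the spaces $2^S$, which is equivalent over ZF to the Boolean prime ideal theorem [M]. Conversely, let $A$ be a nontrivial Boolean algebra. Take $B=A$, with $\mathsf{con}$ given by $a\wedge b=0$ and $\mathsf{tot}$ by $a\vee b=1$. This is a d-lattice satisfying the cut rules. By part (3), its spectrum is nonempty, so there is a homomorphism $A\to2$. ∎

Let $\operatorname{Idl}L$ consist of the ideal lattices of $A$ and $B$. A pair $(I,J)$ is consistent if $I\times J\subseteq\mathsf{con}$, and total if $I\times J$ meets $\mathsf{tot}$. This structure is *spatial* if it is isomorphic to the d-lattice of sets $(\tau_+,\tau_-)$ of some bitopological space.

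**Corollary 6** ([YZ, 6.7]). $L$ satisfies the cut rules if and only if $\operatorname{Idl}L$ is spatial.

*Proof.* If the rules hold, we may assume $L=KX$ with $X$ d-spectral. Taking unions gives isomorphisms $\operatorname{Idl}K_\pm X\cong\tau_\pm$. They match the consistency relations directly, and the totality relations by compactness of $\tau_+\vee\tau_-$. Conversely, principal ideals embed $L$ in $\operatorname{Idl}L$, preserving and reflecting both relations. So if $\operatorname{Idl}L$ is spatial, then $L$ is isomorphic to a d-lattice of sets. ∎

For a topology $\tau$, let $\tau^k$ be the topology generated by the complements of its compact saturated sets. A bitopological space is *d-Boolean* if $\tau_+\vee\tau_-$ is compact and $T_0$, and each of $\tau_\pm$ has a base of sets closed in the other. The category of d-Boolean spaces and bicontinuous maps is equivalent to that of spectral spaces and spectral maps [BBGK, Theorem 4.7].

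**Corollary 7** ([YZ, 6.11, 6.12]). If $X$ is d-spectral, then its de Groot dual $(X,\tau_+^k,\tau_-^k)$ is d-spectral, and its patch space $PX=(X,\tau_+\vee\tau_-^k,\tau_-\vee\tau_+^k)$ is d-Boolean. The d-Boolean spaces form a full subcategory of $\mathbf{dSpectral}$ that is reflective and coreflective.

*Proof.* Write $X=\operatorname{Spec}L$. Each compact saturated set is the intersection of the compact open sets containing it. Hence $\tau_\pm^k$ is generated by the complements of the sets $\phi_\pm(u)$. So $(f,g)\mapsto(1-f,1-g)$ identifies the de Groot dual with $\operatorname{Spec}L^\partial$. The two topologies of $PX$ have complementary subbases, and their join is the compact Hausdorff topology $\pi$ of Lemma 3. Thus $PX$ is d-Boolean.

*Full subcategory.* Let $Y$ be d-Boolean. Its $\tau_+$-open, $\tau_-$-closed sets are compact, form a base, and form a sublattice. So they are exactly the members of $K_+Y$, and likewise their complements form $K_-Y$. In particular, $Y$ is coherent, and bicontinuous maps between d-Boolean spaces are d-spectral.

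Let $(f,g)$ be a point of $KY$. By (P), $g(Y\setminus U)=1-f(U)$, and the sets $U\cap V$ with $f(U)=g(V)=1$ are nonempty. These sets are closed in the compact join topology, and the family is closed under finite intersections. So they have a common element $z$, and $\sigma_Y(z)=(f,g)$. The $T_0$ axiom makes $\sigma_Y$ injective. By Lemma 4, $Y$ is d-spectral.

*Coreflection.* By the description of $K_\pm Y$, a map $Y\to X$ is d-spectral exactly when it is bicontinuous as a map $Y\to PX$.

*Reflection.* Let $M$ be the d-lattice of sets formed by those $U\in K_+X$ with $X\setminus U\in K_-X$, and by their complements. The two bases of $\operatorname{Spec}M$ are complementary by (P), so this space is d-Boolean. A homomorphism $KY\to KX$ preserves $\mathsf{con}\cap\mathsf{tot}$, so its image lies in $M$. The duality now gives, naturally in $Y$,

$$\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(KY,KX)=\operatorname{Hom}(KY,M)\cong\operatorname{Hom}(\operatorname{Spec}M,Y).\qquad∎$$

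## References

- **[BBGK]** G. Bezhanishvili, N. Bezhanishvili, D. Gabelaia and A. Kurz, *Bitopological duality for distributive lattices and Heyting algebras*, Math. Structures Comput. Sci. 20 (2010), 359–393.
- **[JM]** A. Jung and M. A. Moshier, *On the bitopological nature of Stone duality*, Technical Report CSR-06-13, University of Birmingham, 2006.
- **[K]** O. Klinke, *A bitopological point-free approach to compactifications*, PhD thesis, University of Birmingham, 2012.
- **[M]** J. Mycielski, *Two remarks on Tychonoff's product theorem*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 12 (1964), 439–441.
- **[P]** H. A. Priestley, *Representation of distributive lattices by means of ordered Stone spaces*, Bull. London Math. Soc. 2 (1970), 186–190.
- **[YZ]** H. Yang and D. Zhang, *d-Spectral bitopological spaces*, arXiv:2607.26484, revised version, 2026.
- **[YZ0]** H. Yang and D. Zhang, *d-Boolean algebras and their bitopological representation*, arXiv:2505.17806.
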